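# Complete Fission of Magnetic Multi-solitons by a Weak Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak localized potential can split a magnetic multi-soliton of any order into all of its constituents, at any depletion below the critical one. We work with the full easy-axis Landau-Lifshitz equation (LLE), which the potential makes non-integrable. For a potential of strength $\epsilon$, the constituents follow explicit Newton equations on the time scale $\epsilon^{-1/2}$. Whenever these equations predict separation, the exact solution separates for all later times. The fragments keep their atom numbers up to $O(\sqrt\epsilon)$, and only $O(\epsilon)$ atoms are radiated. We establish separation for a permanent barrier in the tail of the wavepacket, with explicit velocities, and for a barrier of finite duration at every position outside a discrete set. This extends the recently observed fission of two-solitons to a controlled analog inverse scattering transform of arbitrary order.

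## I. Introduction

Integrable wave equations allow several solitons to occupy the same place without any binding energy. The standard examples are the breathers of the attractive nonlinear Schrödinger equation (NLSE) [1,2], which have been studied in optical fibers and in atomic gases [3,4]. A small perturbation can pull such a state apart and display its discrete spectrum as a set of separate wavepackets.

The easy-axis LLE has magnetic counterparts of these states [5], related to them by a gauge transformation [6]. Brochier *et al.* recently prepared magnetic two- and three-solitons in a two-component Bose gas [7]. They split the two-soliton with a localized potential and found the atom-number ratio $\operatorname{artanh}(3\kappa)/\operatorname{artanh}\kappa$ expected if both eigenvalues survive. Their description of the splitting rests on an NLSE simulation and on first-order perturbation theory at the initial time. It does not determine the final velocities or the radiated fraction, and it does not treat higher orders.

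The protocol goes back to Marchukov *et al.*, who simulated the NLSE two-soliton and estimated the velocities from an energy balance [8]. Eigenvalue perturbation theory [9] has been applied to multi-soliton splitting [10] and to scattering on barriers [11], and Hamiltonian equations for perturbed LLE solitons are given in Ref. [12]. These works do not bound the error of the approximation. Rigorous effective dynamics in external potentials [13] and transmission results [14] hold on long but finite times. Stability of multi-solitons for all times is known for the unperturbed NLSE, through the dressing transformation [15]. Scattering data have also been followed rigorously under a defocusing perturbation and under a decaying boundary forcing [16]. We use the methods of Refs. [9,15]. To our knowledge, fission by a permanent barrier has not been proved for either equation.

There are three difficulties. Fission lasts many breathing periods, so the initial force does not decide its outcome. The breathing frequencies of the usual $n$-solitons are resonant for $n\ge3$. Finally, radiation may keep interacting with the barrier after the solitons have left.

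In this article, we resolve these difficulties for every order $n$. The main observation is that the force on an exact eigenvalue decays exponentially with the distance between its soliton and the barrier, even in the presence of radiation. Energy conservation then keeps the radiation small forever. The work is entirely analytical, and the proofs are given in the appendices.

## II. IST and multi-solitons

We first recall the parts of the inverse scattering transform (IST) that we need. The NLSE $iu_t+u_{xx}+2|u|^2u=0$ has the Lax pair

$$
L=-i\lambda\sigma_3+U,\qquad A=-2i\lambda^2\sigma_3+2\lambda U+i\sigma_3(U_x-U^2),\qquad U=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}.\tag{1}
$$

For $\operatorname{Im}\lambda>0$, the Jost solutions of $\Phi_x=L\Phi$ obey $\Phi\sim e^{-i\lambda x}e_1$ at $-\infty$ and $\Psi\sim e^{i\lambda x}e_2$ at $+\infty$. The eigenvalues $\lambda_j$ are the zeros of $a(\lambda)=\det(\Phi,\Psi)$, and there $\Phi=c_j\Psi$. We write

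$$
\eta_j=2\operatorname{Im}\lambda_j,\qquad z_j=\ln c_j,\qquad \xi_j=\operatorname{Re}z_j,\qquad X_j=\xi_j/\eta_j .
$$

Thus $\eta_j$ is the inverse width of soliton $j$ and $X_j$ is its position. Without perturbation, $\dot\lambda_j=0$ and $\dot z_j=4i\lambda_j^2$.

We use the following standard form of the dressing transformation [15,17]. Let $\lambda_1,\dots,\lambda_n$ be simple zeros of $a$. Removing them gives a unique field $q$, the radiation, with $a^q(\lambda_j)\ne0$. Set

$$
f_j=\Phi^q(\lambda_j)-c_j\Psi^q(\lambda_j),\qquad F=(f_1,\dots,f_n),\qquad \Lambda=\operatorname{diag}(\lambda_j),
$$

$$
D(\lambda)=1-iF\Gamma^{-1}(\lambda-\Lambda^*)^{-1}F^\dagger,\qquad \Gamma_{kl}=\frac{if_k^\dagger f_l}{\lambda_l-\lambda_k^*}.\tag{2}
$$

Then $D(\lambda_j)f_j=0$, $D(\lambda)^{-1}=D(\lambda^*)^\dagger$ and $\det D=B(\lambda)\equiv\prod_j(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$. Moreover,

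$$
\Phi=D\Phi^q,\qquad \Psi=D\Psi^q,\qquad a=Ba^q,\qquad u=q+2(F\Gamma^{-1}F^\dagger)_{12},\tag{3}
$$

$$
|u|^2=|q|^2+2\partial_x(F\Gamma^{-1}F^\dagger)_{11},\qquad \|u\|^2=\|q\|^2+4\sum_j\operatorname{Im}\lambda_j,\tag{4}
$$

where $\|\cdot\|$ is the $L^2$ norm.

A pure $n$-soliton has $q=0$, and then $f_j\propto(1,r_j)^\intercal$ with $r_j=-c_je^{2i\lambda_jx}$. A superscript $\circ$ denotes the pure state with the same $\lambda_j$ and $c_j$ as the state under study.

## III. Magnetic multi-solitons and LLE

We consider a unit magnetization that obeys

$$
\boldsymbol M_t=\Big[\boldsymbol M_{xx}+\big(M_z+\epsilon\,\alpha(\sqrt\epsilon\,t)\,V(x)\big)\boldsymbol e_z\Big]\times\boldsymbol M,\tag{5}
$$

with $\boldsymbol M\to\boldsymbol e_z$ at infinity. In a Bose mixture, $\rho=(1-M_z)/2$ is the minority density, $N=\int\rho\,dx$ is the atom number, and $\epsilon\alpha V$ is a potential acting on the minority component.

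We assume that $V$ is real and smooth, and that it decays with all its derivatives faster than any exponential. The envelope $\alpha(s)$ is bounded, piecewise smooth, and equal to a constant $\alpha_\infty$ for large $s$. This includes permanent barriers, ramps and pulses.

The gauge equivalence [6,7] can be expressed through a single Jost solution. Let $p=\Phi/|\Phi|$ at $\lambda=i/2$, and let $K\in\mathrm{SU}(2)$ have first column $e^{it/2}p$. Then

$$
\boldsymbol M\cdot\boldsymbol\sigma=K^{-1}\sigma_3K,\qquad \rho=-\partial_x\ln\big|e^{-x/2}\Phi(x,i/2)\big|,\qquad N=-\ln|a(i/2)|.\tag{6}
$$

For real $u$, writing $p=(\cos\frac\theta2,-\sin\frac\theta2)^\intercal$ gives the relation $u=(\theta_x+\sin\theta)/2$ used in Ref. [7]. Appendix A extends the equivalence to Eq. (5). By Eqs. (3) and (6), a soliton of eigenvalue $\lambda$ contains

$$
\mathcal N(\lambda)=\ln\left|\frac{i/2-\lambda^*}{i/2-\lambda}\right|
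$$

atoms, and the radiation contains $-\ln|a^q(i/2)|$.

Our initial state is any pure $n$-soliton at rest,

$$
\lambda_j(0)=i\kappa_j/2,\qquad 0<\kappa_1<\dots<\kappa_n<1,\tag{7}
$$

with arbitrary $c_j(0)\ne0$. Its constituents contain $N_j=2\operatorname{artanh}\kappa_j$ atoms. Its density is (Appendix C)

$$
\rho=\frac12\,\partial_x\ln\frac{\tau(r_1,\dots,r_n)}{\tau(r_1/b_1,\dots,r_n/b_n)},\qquad \tau(r)=\det\left[\frac{1+r_k^*r_l}{\kappa_k+\kappa_l}\right],\qquad b_j=\frac{1-\kappa_j}{1+\kappa_j}.\tag{8}
$$

The states of Ref. [7] come from $u=n\kappa/\cosh\kappa x$, for which $\kappa_j=(2j-1)\kappa$ and $|c_j|=1$. For them, condition (7) is the whole subcritical range $\kappa<1/(2n-1)$.

## IV. Effective dynamics

Let $W(z)=\int V\rho\,dx$, with $\rho$ given by Eq. (8). Its average over the free breathing is

$$
\overline W(\zeta)=\lim_{T\to\infty}\frac1T\int_0^TW(\zeta_1-i\kappa_1^2t,\dots,\zeta_n-i\kappa_n^2t)\,dt .\tag{9}
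$$

We write $\zeta_j=\kappa_jY_j+i\vartheta_j$. The *reduced motion* is the solution, in the slow time $s=\sqrt\epsilon\,t$, of

$$
m_jY_j''=-\alpha\frac{\partial\overline W}{\partial Y_j},\qquad m_j\vartheta_j''=\alpha\kappa_j^2\frac{\partial\overline W}{\partial\vartheta_j},\qquad m_j=\frac{\kappa_j}{1-\kappa_j^2}=\frac{\sinh N_j}{2},\tag{10}
$$

with $\zeta(0)=z(0)$ and $\zeta'(0)=0$.

The phases enter $\overline W$ only if there is a resonance, that is, a nonzero integer vector with $\sum l_j=\sum l_j\kappa_j^2=0$. The three-soliton of Ref. [7] has the resonance $l=(2,-3,1)$. A two-soliton has none, and its averaged density is elementary:

$$
\overline\rho=\partial_x\ln\frac{\mathcal T(|r_1|,|r_2|)}{\mathcal T(|r_1|/b_1,|r_2|/b_2)},\tag{11}
$$

$$
\mathcal T(y_1,y_2)=\sum_\pm\sqrt{\gamma^2(1\mp y_1y_2)^2+(y_1\pm y_2)^2},\qquad \gamma=\frac{\kappa_2-\kappa_1}{\kappa_2+\kappa_1}.
$$

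We say that the reduced motion *dissociates* if the velocities $Y_j'$ tend to pairwise distinct limits $w_j$, which must also be nonzero when $\alpha_\infty\neq0$. This finite-dimensional condition is enough to control the full equation for all times.

**Theorem 1.** *Suppose that the reduced motion dissociates. There are constants $C,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the solution of Eq. (5) with initial state (7) has the following properties.*

*(i) The $n$ eigenvalues remain simple and converge to limits $\lambda_j^\infty$. For all $t\ge0$,*

$$
|\lambda_j-i\kappa_j/2|\le C\sqrt\epsilon,\qquad \|q\|^2\le C\epsilon,\qquad \sup_x|\boldsymbol M-\boldsymbol M^\circ|\le C\sqrt\epsilon .\tag{12}
$$

*The radiation contains $O(\epsilon)$ atoms.*

*(ii) As $\epsilon\to0$,*

$$
\sup_{t\ge0}\big|\epsilon^{-1/2}\dot X_j(t)-Y_j'(\sqrt\epsilon\,t)\big|\to0 .\tag{13}
$$

*In particular, the distance between any two solitons eventually grows linearly in time.*

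*(iii) Cut the line at the midpoints between neighboring $X_j$. At all sufficiently late times, the number of atoms in the cell of $X_j$ is*

$$
\mathcal N(\lambda_j^\infty)+O(\epsilon)=2\operatorname{artanh}\kappa_j+O(\sqrt\epsilon).\tag{14}
$$

The proof (Appendix D) also gives the first correction to the atom numbers:

$$
\mathcal N(\lambda_j^\infty)-N_j=-\frac{\sqrt\epsilon\;\vartheta_j'(\infty)}{\kappa_j(1-\kappa_j^2)}+o(\sqrt\epsilon).
$$

An exchange of atoms at order $\sqrt\epsilon$ therefore requires a resonance.

Without resonance and for $\alpha\equiv1$, Eq. (10) yields the sum rule $\frac12\sum_jm_jw_j^2=\int V\overline\rho\,dx$, evaluated on the initial state. For a weak barrier, the energy balance thus involves the time-averaged density, where the estimate of Ref. [8] used the initial one.

## V. Fission of an *n*-soliton

We now verify the hypothesis of Theorem 1 for two protocols. Both use $V(x)=V_0(x-x_0)$ with $V_0\not\equiv0$, and both apply to every state (7), resonant or not.

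**Theorem 2 (permanent barrier).** *Let $V_0\ge0$ and $\alpha\equiv1$. For all sufficiently large $x_0$ the reduced motion dissociates, with*

$$
w_j=-|c_j(0)|\,\Pi_j\left[\frac{8\kappa_j(1+\kappa_j)}{1-\kappa_j}\int Ve^{-2\kappa_jx}dx\right]^{1/2}\Big(1+O(e^{-\kappa_1x_0})\Big),\tag{15}
$$

*where $\Pi_j=\prod_{k\ne j}(\kappa_j+\kappa_k)/|\kappa_j-\kappa_k|$.*

Since $w_j\propto e^{-\kappa_jx_0}$, the barrier sorts the constituents by size, and the lightest one leaves fastest.

**Theorem 3 (barrier of finite duration).** *Let $V_0$ have a fixed sign, and let $\alpha=1$ for $s<s_0$ and $\alpha=0$ afterwards. For every $x_0$ outside a discrete set, the reduced motion dissociates for every $s_0>0$ outside a discrete set, which may depend on $x_0$.*

In both cases, Theorem 1 gives complete fission for all sufficiently small $\epsilon$. The proofs are in Appendix E.

For the states of Ref. [7] and the Gaussian $V=e^{-(x-x_0)^2/\sigma^2}$, the factors in Eq. (15) are

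$$
\Pi_j=\frac{(n+j-1)!}{(2j-1)\,[(j-1)!]^2\,(n-j)!},\qquad \int Ve^{-2\kappa_jx}dx=\sqrt\pi\,\sigma\,e^{\kappa_j^2\sigma^2-2\kappa_jx_0}.
$$

The measured atom numbers of the fragments satisfy

$$
\frac{N_j^{\rm out}}{N_1^{\rm out}}=\frac{\operatorname{artanh}[(2j-1)\kappa]}{\operatorname{artanh}\kappa}+O(\sqrt\epsilon),\qquad j=1,\dots,n.\tag{16}
$$

The case $n=2$ is the splitting ratio of Ref. [7]. For the three-soliton with $\kappa=0.19$, which was prepared there but not split, Eq. (16) gives $1:3.37:9.52$.

The three theorems also hold for the NLSE with a smooth external potential, the model simulated in Refs. [7,8]. The required changes are listed in Appendix F.

## VI. Summary and outlook

We have shown that a weak barrier resolves a magnetic multi-soliton of any order into its constituents. The splitting follows explicit Newton equations, its errors are bounded uniformly in time, and the fragments reproduce the initial spectrum. The result holds at finite depletion and does not require the barrier to be switched off.

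Three questions remain open. We have not computed the threshold $\epsilon_0$, which depends on the state and on the barrier. For a permanent barrier inside the core of the wavepacket, Theorem 1 reduces fission to a property of Eq. (10), which we have not decided in general. Lastly, the potential in the experiment of Ref. [7] acts on both components and is modeled there as a minority potential at low depletion. At finite depletion our results apply to a spin-dependent potential, and the common potential would need a separate analysis.

## Appendix A: Gauge equivalence with a potential

Let $\tilde\epsilon=\epsilon\alpha$ and $S=2pp^\dagger-1=K\sigma_3K^{-1}$. Write $S=M_z\sigma_3+S_\perp$ with $S_\perp$ off-diagonal, and set $\beta(x)=\int_{-\infty}^xV'M_z\,dx$. Consider

$$
iu_t+u_{xx}+2|u|^2u=\tilde\epsilon\,\big(\beta u-\tfrac12V'S_{12}\big).\tag{A1}
$$

With $\tilde A=A-\frac i2\tilde\epsilon\beta\sigma_3$, this equation is equivalent to

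$$
L_t-\tilde A_x+[L,\tilde A]=Z\equiv\tfrac i2\tilde\epsilon\,V'S.\tag{A2}
$$

Hence $P=\Phi_t-(\tilde A+2i\lambda^2)\Phi$ satisfies

$$
P_x=LP+Z\Phi,\qquad e^{i\lambda x}P\to0\quad(x\to-\infty).\tag{A3}
$$

At $\lambda=i/2$ we have $S\Phi=\Phi$, so that $P=\frac i2\tilde\epsilon V\Phi$. Normalizing $e^{it/2}\Phi$ gives $K_x=\mathcal CK$ and $K_t=\mathcal EK$, where

$$
\mathcal C=U+\tfrac12\sigma_3S_\perp,\qquad 
\mathcal E=\tfrac i2(1-\tilde\epsilon\beta)\sigma_3+i\sigma_3(U_x-U^2)+\tfrac i2[U,S]+\tfrac i2\tilde\epsilon VS .
$$

After conjugation by $K$, the vectors $\boldsymbol M$, $\boldsymbol e_z$, $\boldsymbol M_t$ and $\boldsymbol M_{xx}$ become $\sigma_3$, $S$, $[\sigma_3,\mathcal E]$ and $2\sigma_3\mathcal C_x+4\sigma_3\mathcal C^2$. The cross product becomes the commutator divided by $2i$. From $S_x=[\mathcal C,S]$ we get $\mathcal C_x=U_x-M_z\mathcal C$. Both sides of Eq. (5) then equal

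$$
2iU_x-2iM_zU+i\tilde\epsilon V\sigma_3S_\perp .
$$

Thus Eq. (6) maps solutions of Eq. (A1) to solutions of Eq. (5).

The same formulas give $4|u|^2=|\boldsymbol M_x|^2+1-M_z^2-2\partial_xM_z$. Therefore $\|u\|^2+\tilde\epsilon\int V\rho\,dx$ is half the energy of Eq. (5), and it changes only through $\alpha$. Since $0\le\rho\le1$ and $\alpha$ has bounded variation,

$$
\big|\,\|u(t)\|^2-\|u(0)\|^2\big|\le C\epsilon\qquad\text{for all }t .\tag{A4}
$$

The atom number $N$ is conserved.

It remains to check existence. By Eq. (6), $|e^{-x/2}\Phi(x,i/2)|\ge e^{-N}$. The Volterra equation for $\Phi$ then shows that $u\mapsto S$ is Lipschitz from $L^2$ to $L^\infty$ on sets where $\|u\|$ and $N$ are bounded. The right side of Eq. (A1) is thus Lipschitz in $L^2$, and it loses no derivative because $S_x=[\mathcal C,S]$. The usual $L^2$ contraction argument [18] gives a unique solution, which belongs to every Sobolev space. It is global by Eq. (A4) and the conservation of $N$.

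## Appendix B: Motion of the scattering data

**Exact equations.** Let $\beta_+=\beta(+\infty)$ and $Q=\Psi_t-(\tilde A-2i\lambda^2-\frac i2\tilde\epsilon\beta_+)\Psi$. Then $Q_x=LQ+Z\Psi$, and $e^{-i\lambda x}Q\to0$ at $+\infty$. For any solution $\Xi$ of $\Xi_x=L\Xi$,

$$
\partial_x\det(\Xi,P)=\det(\Xi,Z\Phi),\qquad \partial_x\det(\Xi,Q)=\det(\Xi,Z\Psi).\tag{B1}
$$

Taking $\Xi=\Psi$ in the first identity and $\Xi=\Phi$ in the second gives $a_t=\int\det(Z\Phi,\Psi)\,dx-\frac i2\tilde\epsilon\beta_+a$. At a simple zero, therefore,

$$
\dot\lambda_j=\tilde\epsilon\int V'g_j\,dx,\qquad g_j=-\frac{i\det(S\Phi,\Psi)}{2a'}\bigg|_{\lambda_j}.\tag{B2}
$$

The function $\Xi_j=\partial_\lambda(\Phi-c_j\Psi)|_{\lambda_j}$ solves $\Xi_x=L\Xi$. It satisfies $\det(\Xi_j,\Psi)=a'(\lambda_j)$ and grows at most like $e^{\eta_j|x|/2}$. Differentiating $\Phi=c_j\Psi$ in time gives

$$
\big(\dot z_j-4i\lambda_j^2-\tfrac i2\tilde\epsilon\beta_+\big)c_j\Psi=P-c_jQ+\dot\lambda_j\Xi_j .
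$$

We take the determinant with $\Xi_j$ and use Eq. (B1), whose boundary terms vanish. The result is

$$
\dot z_j=4i\lambda_j^2+\frac{i\tilde\epsilon}2\left[\beta_++\frac1{a'(\lambda_j)}\int V'\det(\Xi_j,S\Psi)\,dx\right].\tag{B3}
$$

**Uniform bounds.** Fix a small $\delta>0$ such that the closed discs $|\lambda-i\kappa_j/2|\le\delta$ are disjoint and lie in $0<\operatorname{Im}\lambda<1/2$. Assume

$$
|\lambda_j-i\kappa_j/2|\le\delta,\qquad \|q\|\le\delta.\tag{B4}
$$

All constants below are independent of $x$ and of the $c_j$.

On compact subsets of the upper half-plane, the Volterra equations and Young's inequality give

$$
e^{i\lambda x}\Phi^q=e_1+O(\|q\|),\qquad e^{-i\lambda x}\Psi^q=e_2+O(\|q\|),\qquad a^q=1+O(\|q\|^2).\tag{B5}
$$

Cauchy's estimate bounds their $\lambda$ derivatives. It follows that $f_j=f_j^\circ+O(\|q\|\,|f_j^\circ|)$, where

$$
f_j^\circ=(e^{-i\lambda_jx},-c_je^{i\lambda_jx})^\intercal,\qquad \frac{2|c_j|}{|f_j^\circ|^2}=h_j\equiv\operatorname{sech}(\eta_jx-\xi_j).
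$$

The matrix $\Gamma$ is the Gram matrix of the independent functions $y\mapsto f_le^{i\lambda_ly}$ on $y>0$, so it is invertible. The matrix $D$ is unchanged when any $f_j$ is rescaled. Hence $D$ is a real-analytic function of the directions of the $f_j$, which range over the compact space $(\mathbb{CP}^1)^n$. Also $\det D(i/2)$ stays away from zero. Consequently,

$$
p-p^\circ=O(\|q\|),\qquad u-u^\circ=q+O(\|q\|).\tag{B6}
$$

When every $f_j$ is parallel to $e_1$ or $e_2$, $D$ is diagonal. The direction of $f_j^\circ$ is within $O(h_j)$ of one of these axes, so

$$
|u^\circ|+|S_{12}^\circ|\le C\sum_jh_j .\tag{B7}
$$

Let $f^\perp=(-f_2^*,f_1^*)^\intercal$ for a vector with components $f_1,f_2$. Since $D(\lambda_j)f_j=0$ and $\det(f_j,\Psi^q)=a^q$ at $\lambda_j$,

$$
\Psi(\lambda_j)=a^q(\lambda_j)\,D(\lambda_j)f_j^\perp/|f_j|^2 .
$$

Inserting this in Eq. (B2) gives

$$
|g_j|\le Ch_j,\qquad |g_j-g_j^\circ|\le C\|q\|h_j .\tag{B8}
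$$

Differentiating $D(\Phi^q-c_j\Psi^q)$ in $\lambda$ gives $|\Xi_j|\le C(1+|x|)|f_j|$, and hence $|\Xi_j||\Psi|\le C(1+|x|)$. Finally, $h_j\le2e^{|x|-|\xi_j|}$. Equations (B2) and (B3) now imply

$$
|\dot\lambda_j|\le C|\tilde\epsilon|\,e^{-|\xi_j|},\qquad \dot z_j=4i\lambda_j^2+O(\epsilon).\tag{B9}
$$

**Radiation.** By Eqs. (4), (A1) and (B2),

$$
\frac{d}{dt}\|q\|^2=\tilde\epsilon\,G,\qquad G=-\int V'\Big[\operatorname{Im}(u^*S_{12})+4\sum_j\operatorname{Im}g_j\Big]dx .
$$

On any pure state $G^\circ=0$. Indeed, the solution with $\alpha=1$ through that state exists in both time directions, and $\|q\|^2\ge0$ attains its minimum there. We subtract $G^\circ$ and write

$$
u^*S_{12}-u^{\circ*}S_{12}^\circ=(u-u^\circ)^*S_{12}+u^{\circ*}(S_{12}-S_{12}^\circ).
$$

Equations (B6)–(B8) then give

$$
\Big|\frac{d}{dt}\|q\|^2\Big|\le C|\tilde\epsilon|\,\|q\|\Big(\|q\|+\sum_je^{-|\xi_j|}\Big).\tag{B10}
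$$

## Appendix C: Density and force for pure states

Take $f_j=(1,r_j)^\intercal$, and let $y=D(i/2)e_1$ and $\ell=\ln|y|^2$. By Eq. (6), $\rho=-\frac12\ell_x$ and $W=\frac12\int V'\ell\,dx$.

**Density.** Equation (2) implies $iF^\dagger F=\Gamma\Lambda-\Lambda^*\Gamma$. Set $\omega_k=1/(i/2-\lambda_k^*)$, so that $y=e_1-iF\Gamma^{-1}\omega$. Expanding $|y|^2$ with this identity gives

$$
|y|^2=1-\omega^\dagger\Gamma^{-1}\omega=\frac{\det(\Gamma-\omega\omega^\dagger)}{\det\Gamma}.
$$

For $\lambda_j=i\kappa_j/2$, we have $(\Gamma-\omega\omega^\dagger)_{kl}=2(b_kb_l+r_k^*r_l)/(\kappa_k+\kappa_l)$. This proves Eq. (8).

For $n=2$, $\tau$ is affine in the cosine of the relative phase. Up to a constant factor, its extreme values $\tau_\pm$ are the two radicands in $\mathcal T$. The phase average of $\ln\tau$ is $2\ln[(\sqrt{\tau_+}+\sqrt{\tau_-})/2]$, which proves Eq. (11).

**Force.** Let $\partial=\partial/\partial z_j=r_j\,\partial/\partial r_j$ be the holomorphic derivative, and let $d_j=D(\lambda_j)e_2$. Direct differentiation shows that $\partial(F\Gamma^{-1})$ is $r_jd_j$ times the $j$th row of $\Gamma^{-1}$. The identity for $iF^\dagger F$ also gives

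$$
\Gamma^{-1}(\lambda-\Lambda^*)^{-1}F^\dagger D^{-1}=(\lambda-\Lambda)^{-1}\Gamma^{-1}F^\dagger .
$$

Therefore

$$
(\partial D)D^{-1}=\frac{R_j}{\lambda-\lambda_j},\qquad R_j=-ir_jd_j\,(\Gamma^{-1}F^\dagger)_{j}=-\frac{r_j\,d_j\det(\,\cdot\,,d_j)}{B'(\lambda_j)}.
$$

Here $(\cdot)_j$ is the $j$th row. The last equality compares the residues at $\lambda_j$ of $D(\lambda^*)^\dagger$ and $\operatorname{adj}D/B$, which are both equal to $D^{-1}$.

Unitarity gives $(\bar\partial D)D^{-1}=-R_j^\dagger/(\lambda-\lambda_j^*)$, and so

$$
\partial\ell=p^\dagger R_jp\left[\frac1{i/2-\lambda_j}-\frac1{-i/2-\lambda_j}\right]=\frac{-i\,p^\dagger R_jp}{\lambda_j^2+1/4}.
$$

On the other hand, $\Psi(\lambda_j)=e^{i\lambda_jx}d_j$ and $S=2pp^\dagger-1$, so Eq. (B2) gives $g_j^\circ=-ip^\dagger R_jp$. We conclude that

$$
g_j^\circ=\big(\lambda_j^2+\tfrac14\big)\frac{\partial\ell}{\partial z_j},\qquad \int V'g_j^\circ\,dx=2\big(\lambda_j^2+\tfrac14\big)\frac{\partial W}{\partial z_j}.\tag{C1}
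$$

The density $\rho$ is real-analytic on the compact space $(\mathbb{CP}^1)^n$, on which shifts of $z$ act by analytic flows. Hence $W$ has a bounded holomorphic extension in $(\operatorname{Re}z,\operatorname{Im}z)$ to a strip of fixed width. Thus $W$ and $\overline W$ are analytic with bounded derivatives, and Eq. (10) has a unique global solution.

## Appendix D: Proof of Theorem 1

By Eqs. (4) and (A4), for any two times $t_1$ and $t_2$,

$$
\|q(t_2)\|^2\le\|q(t_1)\|^2+C\epsilon+4\sum_j|\lambda_j(t_2)-\lambda_j(t_1)|.\tag{D1}
$$

Under condition (B4), the zeros of $a=Ba^q$ in the discs are simple, so they continue differentiably in time. Set $\mu_j=(\lambda_j-i\kappa_j/2)/\sqrt\epsilon$. As long as $\mu$ is bounded independently of $\epsilon$, Eq. (D1) gives $\|q\|^2=O(\sqrt\epsilon)$, and condition (B4) persists for small $\epsilon$.

**Bounded slow times.** Fix $s_1$. Equation (B9) gives $|d\mu_j/ds|\le C$, so $\mu$ is bounded on $[0,s_1]$. Let $\zeta_j^\epsilon=z_j+i\kappa_j^2t$. Equations (B2), (B8), (B9) and (C1) give

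$$
\frac{d\zeta_j^\epsilon}{ds}=-4\kappa_j\mu_j+O(\sqrt\epsilon),\qquad 
\frac{d\mu_j}{ds}=\frac{1-\kappa_j^2}{2}\,\alpha\,\frac{\partial W}{\partial z_j}\Big(\zeta^\epsilon-\frac{i\kappa^2s}{\sqrt\epsilon}\Big)+O(\epsilon^{1/4}),\tag{D2}
$$

where $\kappa^2$ stands for the vector $(\kappa_j^2)$.

We apply the classical averaging argument [19]. The functions $(\zeta^\epsilon,\mu)$ are uniformly Lipschitz, so every sequence $\epsilon\to0$ has a uniformly convergent subsequence. Expand $\partial W/\partial z_j$ in its absolutely convergent Fourier series in $\operatorname{Im}z$. In the integrated form of Eq. (D2), every term of nonzero frequency tends to zero by the Riemann-Lebesgue lemma. The limit therefore solves

$$
\zeta_j'=-4\kappa_j\mu_j,\qquad \zeta_j''=-2\kappa_j(1-\kappa_j^2)\,\alpha\,\frac{\partial\overline W}{\partial\zeta_j}.\tag{D3}
$$

This is Eq. (10). By uniqueness, the whole family converges uniformly on $[0,s_1]$.

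**Later times.** If $\alpha_\infty=0$, choose $s_1$ after the potential is switched off. The $\mu_j$ are then constant for $s\ge s_1$.

Otherwise all $w_j$ are nonzero. Given a small $\nu>0$, choose $s_1$ so large that $|Y_j'-w_j|\le\nu$ for $s\ge s_1$, that $Y_j(s_1)$ has the sign of $w_j$, and that $e^{-\kappa_j|Y_j(s_1)|}\le\nu/2$. For small $\epsilon$, the exact solution then satisfies at $s_1$

$$
|4\operatorname{Re}\mu_j+w_j|\le2\nu,\qquad w_j\xi_j>0,\qquad e^{-|\xi_j|}\le\nu .
$$

Consider the maximal interval after $s_1$ on which $|\mu_j(s)-\mu_j(s_1)|\le|w_j|/16$ for all $j$. On it, the second estimate in Eq. (B9) gives $d|\xi_j|/ds\ge\kappa_j|w_j|/2$. The first estimate then gives

$$
\int_{s_1}^{s}\Big|\frac{d\mu_j}{ds'}\Big|\,ds'\le\frac{2C\nu}{\kappa_j|w_j|},\tag{D4}
$$

with $C$ independent of $\nu$, $s_1$ and $\epsilon$. For small $\nu$ the right side is below $|w_j|/16$, so the interval is infinite.

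Thus $\mu_j$ is bounded for all times and converges. Equation (B9) and the boundedness of $|\xi|e^{-|\xi|}$ give $\dot X_j=-4\operatorname{Re}\lambda_j+O(\epsilon)$. Since $\nu$ is arbitrary, Eq. (13) follows.

Equation (D4) likewise shows that $\lim_{t\to\infty}\mu_j$ tends to $-\zeta_j'(\infty)/(4\kappa_j)$ as $\epsilon\to0$. Expanding $\mathcal N$ to first order gives the correction stated after Theorem 1.

**Radiation.** We now know that $|\alpha|\sum_je^{-|\xi_j|}\le Ce^{-cs}$ for some $c>0$ independent of $\epsilon$. Equation (B10) and Gronwall's inequality give $\|q\|\le C\sqrt\epsilon$ for $t\le1/\epsilon$. After that time, the total variation of $\lambda_j$ is $O(\sqrt\epsilon\,e^{-c/\sqrt\epsilon})$. Equation (D1) therefore extends the bound to all $t$. Together with Eqs. (B5) and (B6), this proves (i).

**Fragments.** By Eq. (6), the atom number in a cell is the decrease of $\ln|D(i/2)\chi|$ across it, where $\chi=e^{-x/2}\Phi^q(x,i/2)$. The modulus $|\chi|$ decreases from $1$ to $|a^q(i/2)|=1+O(\epsilon)$.

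At a cut $x$ and at late times, the direction of $f_k$ is within $O(\sqrt\epsilon)$ of $e_1$ if $X_k<x$, and of $e_2$ otherwise. The direction of $\chi$ is within $O(\sqrt\epsilon)$ of $e_1$. When all these directions lie exactly on the axes, $D$ is diagonal and

$$
\ln|D(i/2)e_1|=-\sum_{X_k<x}\mathcal N(\lambda_k).
$$

The quantity $|D\chi|$ is unchanged when $\sigma_3$ is applied to $\chi$ and to all the $f_k$. This operation reverses every deviation from the axes, so the linear corrections vanish and the error is $O(\epsilon)$. Subtracting the values at the two ends of a cell proves (iii). ∎

## Appendix E: Proofs of Theorems 2 and 3

In this appendix, $\xi_j=\kappa_jY_j$ refers to the reduced motion with $\alpha=1$.

**The force in the tail.** By Eq. (8), $\ell=\ln\tau(r/b)-\ln\tau(r)+\text{const}$. Near $r=0$ this is a convergent series of monomials $r^Ir^{*J}$, with multi-indices satisfying $|I|=|J|$.

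The Cauchy matrix $\mathsf K_{kl}=1/(\kappa_k+\kappa_l)$ obeys $\mathsf K_{jj}(\mathsf K^{-1})_{jj}=\Pi_j^2$. The coefficient of $|r_j|^2$ is therefore

$$
A_j=(b_j^{-2}-1)\Pi_j^2=\frac{4\kappa_j\Pi_j^2}{(1-\kappa_j)^2}.
$$

The time average $\overline\ell$ retains the monomials with $\sum I_k\kappa_k^2=\sum J_k\kappa_k^2$. Only those with $I_j\ge1$ contribute to $\partial\overline\ell/\partial\zeta_j$. If $|I|=1$, such a monomial is $|r_j|^2$. If $|I|\ge2$, then $\sum I_k\kappa_k\ge\kappa_j+\kappa_1$, and

$$
\Big(\sum J_k\kappa_k\Big)^2\ge\sum J_k\kappa_k^2=\sum I_k\kappa_k^2\ge\kappa_j^2 .
$$

Every other contributing monomial, resonant or not, thus decays at least as $e^{-(2\kappa_j+\kappa_1)x}$. As long as $\xi_k\le\xi_k(0)+1$ for all $k$, we obtain

$$
\Big|\frac{\partial\overline\ell}{\partial\zeta_j}-A_je^{2\xi_j-2\kappa_jx}\Big|\le Ce^{\xi_j}e^{-(2\kappa_j+\kappa_1)x}.\tag{E1}
$$

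To the right of a fixed point $x_1$, this follows from the series. To the left of $x_1$, it follows from $|\partial\ell/\partial z_j|\le Ch_j\le2Ce^{\xi_j-\kappa_jx}$, a consequence of Eqs. (B8) and (C1).

We integrate Eq. (E1) against $V'/2$ and use Eq. (D3). For $V_0$ of fixed sign, this gives

$$
\xi_j''=-\Omega_j\big[e^{2\xi_j}+O(e^{-\kappa_1x_0})\,e^{\xi_j}\big],\qquad \Omega_j=\frac{8\kappa_j^3(1+\kappa_j)\Pi_j^2}{1-\kappa_j}\int Ve^{-2\kappa_jx}dx .\tag{E2}
$$

The coefficient $\Omega_j$ is a nonzero constant times $e^{-2\kappa_jx_0}$.

**Permanent barrier.** Here $\Omega_j>0$. For large $x_0$, each $\xi_j$ starts from rest with negative acceleration. While all of them decrease, we integrate Eq. (E2) with respect to $\xi_j$ and find

$$
(\xi_j')^2=\Omega_j\big(e^{\xi_j(0)}-e^{\xi_j}\big)\big[e^{\xi_j(0)}+e^{\xi_j}+O(e^{-\kappa_1x_0})\big].
$$

The last bracket has a positive lower bound for large $x_0$, so no $\xi_j'$ returns to zero. The condition for Eq. (E1) therefore holds at all times, and $\xi_j\to-\infty$ at least linearly. The acceleration is integrable, and

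$$
\xi_j'(\infty)=-\sqrt{\Omega_j}\,|c_j(0)|\,\big[1+O(e^{-\kappa_1x_0})\big].
$$

Division by $\kappa_j$ gives Eq. (15). These velocities are nonzero and have different exponential rates in $x_0$, so they are distinct for large $x_0$. ∎

**Finite duration.** By Eq. (E2), the initial accelerations $Y_j''(0)$ are pairwise distinct for large $x_0$. Shifting the barrier is equivalent to shifting all the $Y_j$, so these accelerations are analytic in $x_0$. They are therefore pairwise distinct outside a discrete set of positions.

At any such position, each difference $Y_j'(s)-Y_k'(s)$ is analytic in $s$ and has a nonzero derivative at $s=0$. Its zeros are isolated. Switching off the barrier at any other time $s_0$ freezes $n$ distinct velocities. ∎

## Appendix F: The NLSE with an external potential

For $iu_t+u_{xx}+2|u|^2u=\tilde\epsilon Vu$, Eq. (A2) holds with $S=\sigma_3$ and $\beta=V$. The norm $\|u\|$ is conserved, which replaces Eq. (A4). Appendix B applies with $p=e_1$, and $g_j^\circ=-i(R_j)_{11}$.

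Take $W=\int V|u^\circ|^2dx$. Equation (4) and $\partial(F\Gamma^{-1}F^\dagger)=iR_j$ give $\int V'g_j^\circ\,dx=\frac12\partial W/\partial z_j$, in place of Eq. (C1). In Appendices D and E, the role of $\ell$ is played by $-4(F\Gamma^{-1}F^\dagger)_{11}$, and $A_j=4\kappa_j\Pi_j^2$.

The proofs then give Theorems 1–3 with three changes. The masses are $m_j=\kappa_j$, the atom numbers are $\mathcal N(\lambda)=4\operatorname{Im}\lambda$, and the factor $(1+\kappa_j)/(1-\kappa_j)$ is absent from Eq. (15). The last bound in Eq. (12) is replaced by the estimate (B6) on $u-u^\circ$. The restriction $\kappa_n<1$ is removed by scaling.
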